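\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{challenge}{Challenge}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Star}{\mathrm{star}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\alg}[1]{\textnormal{\textsc{#1}}}

\title{Optimal Differentially Private Gomory-Hu Trees\\ in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
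A Gomory-Hu tree encodes a minimum cut between every two vertices of a weighted graph. We give an $\eps$-differentially private algorithm that, for a graph with $n$ vertices and $m$ edges, outputs a Gomory-Hu tree with additive error $O((n+\log(1/\beta))/\eps)$ with probability $1-\beta$. For $\eps\le1$ this is optimal up to a constant factor, even for algorithms that output a single Min-$s$-$t$-Cut. The expected running time is $(m+n)^{1+o(1)}$ for polynomially bounded integer weights. The best previous algorithm, by Aamand et al.\ (NeurIPS 2025), has error $O(n\log^8 n/\eps)$ and runs in time $\tilde O(n^2)$. Our recursion is organized by the number of vertices on the small side of a minimum cut. Once this number is at most $M$, a recursive step needs only about a $\sqrt{M/n}$ fraction of both the privacy budget and the permitted error, so both sum geometrically.
\end{abstract}

\section{Introduction}

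Differential privacy (DP) \cite{DMNS06} asks that the output distribution of an algorithm barely depend on any one individual. In cut problems, the vertex set of an undirected graph $G=(V,E,w)$ with nonnegative weights is public, and an individual can change the weight of one pair of vertices by at most $1$. The algorithm must output the cuts themselves, and a cut is judged by its value in $G$.

For one pair of vertices, the price of privacy is known. Dalirrooyfard, Mitrovi\'c and Nevmyvaka \cite{DMN23} gave an $\eps$-DP algorithm for Min-$s$-$t$-Cut with additive error $O(n/\eps)$, and showed that error linear in $n$ is unavoidable.

Without privacy, the minimum cuts of all pairs fit in one tree, the Gomory-Hu tree (GH-tree) \cite{GH61}. A private GH-tree can be read off a synthetic graph that preserves all cuts. This gives error $O(n^{3/2}/\eps)$ with pure DP \cite{GRU12} and $\tilde O(\sqrt{mn}/\eps)$ with approximate DP \cite{LUZ24a}. Aamand, Chen, Dalirrooyfard, Mitrovi\'c, Nevmyvaka, Silwal and Xu \cite{ACD25} reduced the error to $O(n\log^8n/\eps)$ with pure DP. To our knowledge this is the best polynomial-time bound to date. Even the exponential mechanism over all $n^{n-2}$ trees, under its standard analysis, gives only $O(n\log n/\eps)$.

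\begin{question}
Does a private GH-tree require asymptotically more error than one private Min-$s$-$t$-Cut?
\end{question}

\subsection{Our Results}

We show that it does not. Write $\lambda_G(p,q)$ for the Min-$p$-$q$-Cut value. For an edge $e$ of a tree on $V$, let $S_e$ be the set of vertices on one side of $e$, and let $w(S_e)$ be the value of this cut in $G$.

\begin{definition}
A weighted tree $T$ on $V$ is a \emph{$\Delta$-approximate GH-tree} of $G$ if, for all $p\ne q$, every lightest edge $e$ on the $p$-$q$ path of $T$ satisfies
\[
w(S_e)\le\lambda_G(p,q)+\Delta\qquad\text{and}\qquad |w_T(e)-\lambda_G(p,q)|\le\Delta .
\]
\end{definition}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $\eps$-DP algorithm that, given a weighted graph $G$ with $n$ vertices and $m$ edges, outputs a weighted tree $T$ with the following property. For every $\beta\in(0,1)$, with probability at least $1-\beta$, $T$ is a $\Delta$-approximate GH-tree of $G$ for
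\[
\Delta=O\!\left(\frac{n+\log(1/\beta)}{\eps}\right).
\]
The algorithm runs in expected polynomial time. If the weights are polynomially bounded integers and $n^{-O(1)}\le\eps\le n^{O(1)}$, it can be implemented in expected time $(m+n)^{1+o(1)}$.
\end{theorem}

Running times count real arithmetic and draws from standard distributions as unit-cost operations. Our time bound improves on the $\tilde O(n^2)$ of \cite{ACD25} when $m\le n^{2-\Omega(1)}$, and is within a factor $n^{o(1)}$ of it otherwise.

\begin{table}[h]
\centering\small
\begin{tabular}{l|c|c|c}
\textbf{Output} & \textbf{Additive error} & \textbf{DP} & \textbf{Runtime}\\\hline
One Min-$s$-$t$-Cut \cite{DMN23} & $O(n/\eps)$ & Pure & One max flow\\
All cuts \cite{GRU12} & $O(n^{3/2}/\eps)$ & Pure & Polynomial\\
All cuts \cite{LUZ24a} & $\tilde O(\sqrt{mn}/\eps)$ & Approx. & Polynomial\\
GH-tree \cite{ACD25} & $O(n\log^8n/\eps)$ & Pure & $\tilde O(n^2)$\\
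\textbf{GH-tree (Theorem~\ref{thm:main})} & $O(n/\eps)$ & Pure & $(m+n)^{1+o(1)}$ expected
\end{tabular}
\caption{Private algorithms with purely additive error. Dependence on $\delta$ is suppressed.}
\end{table}

The applications in \cite{ACD25} post-process an approximate GH-tree, so they inherit our bound. The one to minimum $k$-cut uses the Saran--Vazirani algorithm \cite{SV95}.

\begin{corollary}
With $\eps$-DP and probability $1-e^{-n}$, one can output a $p$-$q$ cut of value $\lambda_G(p,q)+O(n/\eps)$ for all pairs $p\neq q$, and a $k$-cut of value at most $2\,\mathrm{OPT}+O(nk/\eps)$.
\end{corollary}

\paragraph{Tightness of Our Main Result.}
For $\eps\le 1$, the term $n/\eps$ is necessary for a single pair, even under $(\eps,\delta)$-DP with $\delta$ a small constant multiple of $\eps$. This is a rescaling of the lower bound in \cite{DMN23}. The term $\log(1/\beta)/\eps$ is necessary under pure DP. Section~\ref{sec:lower} proves both statements.

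\subsection{Other Related Work}

If only the all-pairs minimum cut \emph{values} are required, Aamand et al.\ \cite{ACD26} recently obtained error $\tilde O(\sqrt n/\eps)$ under approximate DP, using the sparse vector technique. Their algorithm does not output cuts. If multiplicative error is allowed, all cuts can now be released in polynomial time with additive error $n\,\mathrm{polylog}\,n$ \cite{EKK26}; see \cite{LM26} for tight bounds on cut release. These results do not give purely additive near-linear error for minimum cuts. Private global minimum cut and multiway cut are studied in \cite{GLM10,DMN23,CDFZ24}.

Without privacy, fast GH-tree algorithms recurse on minimum cuts from a well-chosen pivot \cite{BHKP07,AKT20} and rely on isolating cuts \cite{LP20,AKT21}. We use the deterministic almost-linear time algorithm of \cite{AKL25} as a subroutine.

\section{Technical Overview}

\subsection{Obstacles to Removing the Logarithms}

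The algorithm of \cite{ACD25} has recursion depth $O(\log^2n)$. It gives each level the same share of the privacy budget and allows each level error $\tilde O(n/\eps)$. A bound of $O(n/\eps)$ calls for a recursion in which both costs decay. The number of vertices in an instance is not a usable measure of progress for this purpose. In a star, for example, splitting off a leaf leaves the number of vertices unchanged.

We measure progress by the size of the cuts. Call a graph with a root $s$ \emph{$M$-bounded} if every other vertex has a minimum cut from $s$ with at most $M$ vertices on its side. Every pair of vertices then has a minimum cut with a side of size at most $M$. So we can afford noise of scale $\sqrt{n/M}/\eps$ at every vertex. Up to powers of $\log(2n/M)$, such noise costs $\eps\sqrt{M/n}$ in privacy and $\sqrt{nM}/\eps$ in error. Each recursive step replaces $M$ by $0.95M$.

\subsection{Three Core Challenges}

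\begin{challenge}
Find many disjoint near-minimum cuts, with error depending on $M$ and not on $n$.
\end{challenge}

We analyze private isolating cuts one terminal at a time, charging only the noise on that terminal's own minimum cut. We also show that contracting all the sets found raises any connectivity by roughly the error of a single set (Section~\ref{sec:iso}).

\begin{challenge}
Decide privately which cuts to contract, although cut sizes are very sensitive.
\end{challenge}

Charge a price $\Gamma$ for each vertex on the $v$-side of a cut from $s$. The resulting increase $b(v)$ in the minimum value has sensitivity $1$, and it is a robust proxy for $\Gamma$ times the size of the cut. If $b(u)$ and $b(v)$ are both close to $\Gamma M$, then the minimum cuts of $u$ and $v$ are either disjoint or overlap heavily, and a low-sensitivity query can tell which. One pass of the sparse vector technique therefore selects one terminal in each large cut. After these cuts are contracted, adding a star of weight $\Gamma$ at the root makes all remaining minimum cuts smaller (Section~\ref{sec:step}).

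\begin{challenge}
Find a balanced root in each piece quickly, and finish once $M$ is small.
\end{challenge}

We show that a robust version of ``$v$ is on the larger side of every Min-$v$-$s$-Cut'' is a partial order, and find a maximal element by a noisy random ascent. Once $M\le n^{2/5}$, noisy degrees and thresholded noisy edge weights determine all relevant cuts well enough (Section~\ref{sec:root}).

\medskip
Three ingredients come from \cite{ACD25}: running the isolating cuts algorithm with private cuts, using a star to discourage large sides, and adding noise to the edges at a contracted vertex so that each edge stays sensitive in only one branch of the recursion. Our private cut primitive is the shifting argument of \cite{DMN23,CDFZ24}.

\section{Preliminaries}

\subsection{Notation}

Throughout, $n$ is the number of vertices of the original input. An \emph{instance} $(H,s)$ is a graph $H$ with $2\le h\le n$ vertices and a root $s$. Non-edges have weight $0$. We put $W=V(H)\setminus\{s\}$ and usually represent a cut by its side $S\subseteq W$, with value $w(S)=w_H(S)$. We write $\lambda(v)=\lambda_H(v,s)$. For a vector $Y$, let $Y(S)=\sum_{u\in S}Y_u$ and $|Y|(S)=\sum_{u\in S}|Y_u|$.

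An event holds \emph{with high probability} (w.h.p.) if it fails with probability $O(n^{-15})$, conditioned on all earlier steps. Unless stated otherwise, $n$ exceeds a large absolute constant $n_0$. We design an $O(\eps)$-DP algorithm and rescale $\eps$ at the end.

For a \emph{scale} $M\in(n^{2/5},n]$ we use the parameters
\begin{gather*}
k=\lceil 2n/M\rceil,\qquad r=\lceil\lg k\rceil,\qquad \sigma=\frac{\sqrt{n/M}}{\eps},\qquad \gamma=\Big(50+\ln\frac nM\Big)\sigma,\qquad \Gamma=200(r+2)\gamma,\\
\xi=\gamma M/10,\qquad \alpha=\Gamma M/100,\qquad \eps'=\eps/\lg n .
\end{gather*}
Note that
\begin{equation}\label{eq:params}
\xi\le\alpha,\qquad k\le3n^{0.6},\qquad \Gamma M\ge n^{0.7}/\eps .
\end{equation}

\subsection{Graph Cuts}

Cut functions are submodular and posimodular:
\[
w(A)+w(B)\ge w(A\cap B)+w(A\cup B),\qquad w(A)+w(B)\ge w(A\setminus B)+w(B\setminus A).
\]
For $v\in W$, let $S_v\ni v$ be the unique inclusion-minimal Min-$v$-$s$-Cut. The instance is \emph{$M$-bounded} if $|S_v|\le M$ for all $v\in W$. The following facts are standard.

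\begin{lemma}\label{lem:parts}
\begin{enumerate}
\item[(a)] $w(S\cap S_v)\le w(S)$ for all $S\subseteq W$ and $v\in W$.
\item[(b)] The maximal sets among the $S_v$ partition $W$. We call them \emph{parts}, and write $P_v\supseteq S_v$ for the part containing $v$.
\item[(c)] In an $M$-bounded instance, every pair of vertices has a minimum cut $S\subseteq W$ with $|S|\le M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from submodularity and $w(S\cup S_v)\ge w(S_v)$. If $u\in S_v$, then (a) and minimality give $S_u\subseteq S_v$. If $u\notin S_v$ and $v\notin S_u$, then posimodularity shows that $S_u\setminus S_v$ is a Min-$u$-$s$-Cut, so $S_u\cap S_v=\emptyset$. This proves (b). For (c), take a Min-$p$-$q$-Cut $S\subseteq W$, say with $p\in S$, and pass to $S\cap S_p$.
\end{proof}

Let $H+\Star(s)$ be $H$ with $\Gamma$ added to the weight of $sv$ for every $v\in W$. Define
\[
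b_{H,s}(v)=\min_{v\in S\subseteq W}\big(w(S)+\Gamma|S|\big)-\lambda(v)=\lambda_{H+\Star(s)}(v,s)-\lambda_H(v,s).
\]
We drop subscripts that are clear from context. Clearly $0\le b(v)\le\Gamma|S_v|$, and
\begin{equation}\label{eq:b}
w(S)+\Gamma|S|\ge\lambda(v)+b(v)\qquad\text{whenever }v\in S\subseteq W.
\end{equation}

\begin{lemma}\label{lem:star}
Suppose that $b(v)\le\Gamma M'$ for all $v\in W$, and let $H^+=H+\Star(s)$. Then $(H^+,s)$ is $M'$-bounded, and $\lambda_{H^+}(p,q)\le\lambda_H(p,q)+\Gamma M'$ for all $p\ne q$.
\end{lemma}
\begin{proof}
Let $U_v\ni v$ be a Min-$v$-$s$-Cut of $H^+$. Then $w(U_v)+\Gamma|U_v|\le\lambda(v)+\Gamma M'$ and $w(U_v)\ge\lambda(v)$, so $|U_v|\le M'$. Next let $S\subseteq W$ be a Min-$p$-$q$-Cut of $H$, say with $p\in S$. The set $S\cap U_p$ separates $p$ from $q$, and its value in $H^+$ is at most
$w(S)+w(U_p)-w(S\cup U_p)+\Gamma|U_p|\le w(S)+\Gamma M'$.
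\end{proof}

Our recursion builds trees that may have extra nodes.

\begin{definition}
A \emph{cut tree} of $H$ is an unweighted tree whose nodes include $V(H)$. Its other nodes are \emph{Steiner nodes}. For an edge $e$, let $S_e$ be the set of vertices of $H$ on one side of $e$. The tree is \emph{$\Delta$-good} if, for all $p\ne q$ in $V(H)$, some edge $e$ on the $p$-$q$ path has $w_H(S_e)\le\lambda_H(p,q)+\Delta$.
\end{definition}

The next fact is immediate from the definition.

\begin{fact}\label{fact:transfer}
Let $V(H')=V(H)$, and let $\cT$ be $\Delta$-good for $H'$.
\begin{enumerate}
\item[(a)] If $w_{H'}\ge w_H$ on all cuts and $\lambda_{H'}\le\lambda_H+a$ on all pairs, then $\cT$ is $(\Delta+a)$-good for $H$.
\item[(b)] If $|w_{H'}-w_H|\le a$ on all cuts, then $\cT$ is $(\Delta+2a)$-good for $H$.
\end{enumerate}
\end{fact}

\subsection{Concentration Inequalities}

Call a vector $Y$ \emph{tame} if $\sum_u(|Y_u|-\gamma)_+\le\xi$. A tame vector satisfies $|Y|(S)\le\gamma|S|+\xi$ for every $S$.

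\begin{lemma}\label{lem:tame}
If $Y$ has at most $n$ independent $\Lap(\sigma)$ coordinates, then $\sum_u(|Y_u|-\gamma)_+\le4\sigma M$ with probability at least $1-e^{-M}$. Since $5\sigma M\le\xi$, the vector $Y$ is tame w.h.p.
\end{lemma}
\begin{proof}
The variable $|Y_u|$ is exponential with mean $\sigma$. Hence $\mathbb E\exp((|Y_u|-\gamma)_+/(2\sigma))=1+e^{-\gamma/\sigma}\le1+M/n$. The product over $u$ is at most $e^M$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Differential Privacy}

Two graphs on the same vertices are \emph{neighbors} if their weights differ on only one pair, and by at most $1$. An algorithm $\mathcal A$ is $(\eps,\delta)$-DP if $\Pr[\mathcal A(G)\in O]\le e^\eps\Pr[\mathcal A(G')\in O]+\delta$ for all neighbors $G,G'$ and all events $O$. It is $\eps$-DP if this holds with $\delta=0$. We use basic composition, post-processing and the Laplace mechanism \cite{DR14}, and three further tools.

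\begin{fact}[Report noisy max \cite{DR14}]\label{fact:rnm}
Given scores of sensitivity $1$, add independent $\Lap(2/\eps)$ noise to each and report the index of the largest. This is $\eps$-DP. With at most $n^2$ candidates, w.h.p.\ the reported candidate has score within $O(\log n/\eps)$ of the maximum.
\end{fact}

\begin{fact}[Sparse vector technique {\cite[Algorithm 1]{LSL17}}]\label{fact:svt}
Draw $\rho\sim\Lap(4/\eps)$. For adaptively chosen queries $q_i$ of sensitivity $2$, accept $q_i$ if $q_i+\nu_i\ge\theta+\rho$, where the $\nu_i\sim\Lap(8k/\eps)$ are independent and $\theta$ is public. Stop after $k$ acceptances. The sequence of decisions is $\eps$-DP.
\end{fact}

\begin{fact}[$\ell_\infty$ mechanism \cite{HT10,SU16}]\label{fact:knorm}
Given $d$ queries of sensitivity $1$, add a vector $z\in\mathbb R^d$ with density proportional to $e^{-\eps\|z\|_\infty}$. This is $\eps$-DP, $\mathbb E\|z\|_\infty=d/\eps$, and $z$ can be sampled in time $O(d)$.
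\end{fact}

The minimum of $w(S)+\Gamma|S|$, or of $w(S)$, over a fixed family of sets is nondecreasing and $1$-Lipschitz in each edge weight. A difference of two such minima therefore has sensitivity $1$. In particular, $b(v)$ has sensitivity $1$.

\section{Private Min Isolating Cuts}\label{sec:iso}

We start with a form of the shifting argument of \cite{DMN23,CDFZ24}.

\begin{lemma}\label{lem:shift}
Let $I\subseteq J$ be public sets, and let $F_H$ be a submodular function on $\{C:I\subseteq C\subseteq J\}$. Suppose that, for neighbors $H,H'$ differing on a pair $ab$, the function $D=F_{H'}-F_H$ satisfies
\[
|D(S)-D(C)|\le|(S\triangle C)\cap\{a,b\}|\qquad\text{for all }S,C.
\]
Let $Y$ have independent $\Lap(\sigma)$ coordinates. Then the inclusion-minimal minimizer of $F_H(C)+Y(C)$ is $(2/\sigma)$-DP.
\end{lemma}
\begin{proof}
Fix an output $C$. Obtain $Y'$ from $Y$ by subtracting $1$ on $\{a,b\}\cap C$ and adding $1$ on $\{a,b\}\setminus C$. Then $Y'(S)-Y'(C)=Y(S)-Y(C)+|(S\triangle C)\cap\{a,b\}|$. So, for all $S$,
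\[
(F_{H'}+Y')(S)-(F_{H'}+Y')(C)\ge(F_H+Y)(S)-(F_H+Y)(C).
\]
If $C$ is the output for $(H,Y)$, it is thus the output for $(H',Y')$. The shift changes the density of the noise by a factor of at most $e^{2/\sigma}$.
\end{proof}

Algorithm~\ref{alg:iso} follows the isolating cuts procedure of \cite{LP20,AKT21}, which was first made private in \cite{ACD25}. It always returns disjoint sets $A_v\subseteq W$ with $A_v\cap R=\{v\}$.

\begin{algorithm}[ht]
\caption{\alg{Isolate}$(H,s,R,M)$, for $R\subseteq W$ with $|R|\le k$}\label{alg:iso}
Draw $Y^1,\dots,Y^r,Y\in\mathbb R^W$ with independent $\Lap(\sigma)$ coordinates\;
Label $R$ with distinct $r$-bit strings, and let $R_i$ be the terminals whose $i$th bit is $1$\;
\For{$i=1,\dots,r$}{
$C_i\gets$ the minimal minimizer of $w(C)+Y^i(C)$ over $C\subseteq W$ with $C\cap R=R_i$\;}
$W_v\gets\{u\in W:\text{for all }i,\ u\in C_i\Leftrightarrow v\in R_i\}$ for each $v\in R$\;
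$C\gets$ the minimal minimizer of $\sum_{v\in R}w(C\cap W_v)+2\gamma|C|+Y(C)$ over $R\subseteq C\subseteq\bigcup_vW_v$\;
\Return $A_v=C\cap W_v$ for each $v\in R$\;
\end{algorithm}

For $S\subseteq W$, let $\bar S$ be obtained from $S$ by adding $A_v$ for each $v\in R\cap S$ and removing $A_v$ for each $v\in R\setminus S$. Thus $\bar S$ splits none of the sets $A_v$.

\begin{lemma}\label{lem:iso}
\alg{Isolate} is $(2(r+1)/\sigma)$-DP. Suppose that $(H,s)$ is $M$-bounded and that the terminals lie in distinct parts. Then w.h.p.:
\begin{enumerate}
\item[(a)] $w(A_v)\le\lambda(v)+\alpha$ for all $v\in R$;
\item[(b)] $|A_v|\le1.1M$ for all $v\in R$;
\item[(c)] $w(\bar S)\le w(S)+\alpha$ for all $S\subseteq W$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Privacy analysis.} We check that Lemma~\ref{lem:shift} applies to each of the $r+1$ minimizations. The contribution of a pair $ab$ to $w(C)$ depends only on which of $a,b$ lie in $C$. Its coefficient changes by at most $1$ when one of them moves. The same holds for $\sum_vw(C\cap W_v)$, since the $W_v$ are disjoint. Now apply basic composition.

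\textbf{Error analysis.} Assume that all $r+1$ noise vectors are tame.

(a) Let $S\subseteq S_v$ contain $v$. It contains no other terminal. If $v\in R_i$, then $S\cup C_i$ is feasible in round $i$, and submodularity gives
\[
w(S\cap C_i)-w(S)\le w(C_i)-w(S\cup C_i)\le Y^i(S\setminus C_i).
\]
If $v\notin R_i$, then $C_i\setminus S$ is feasible, and posimodularity gives
\[
w(S\setminus C_i)-w(S)\le w(C_i)-w(C_i\setminus S)\le-Y^i(S\cap C_i).
\]
Both bounds are at most $|Y^i|(S_v)\le\gamma M+\xi$. Starting from $S=S_v$ and applying them for $i=1,\dots,r$, we find that $S'=S_v\cap W_v$ has $w(S')\le\lambda(v)+1.1r\gamma M$.

The last minimization separates over the terminals. So $A_v$ minimizes $w(A)+2\gamma|A|+Y(A)$ subject to $v\in A\subseteq W_v$. Comparing with $S'$ gives $w(A_v)-\xi\le w(S')+3\gamma M+\xi$. Hence $w(A_v)\le\lambda(v)+(1.1r+3.2)\gamma M\le\lambda(v)+\alpha$.

(b) Let $x_v=\sum_{u\in A_v}(|Y_u|-\gamma)_+$, so that $\sum_vx_v\le\xi$. For $v\in B\subseteq A_v$, optimality of $A_v$ gives
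\begin{equation}\label{eq:inner}
w(A_v)-w(B)\le-2\gamma|A_v\setminus B|-Y(A_v\setminus B)\le x_v-\gamma|A_v\setminus B|.
\end{equation}
For $B=A_v\cap P_v$, the left side is nonnegative by Lemma~\ref{lem:parts}(a). Thus $|A_v\setminus P_v|\le\xi/\gamma=0.1M$. Also $|P_v|\le M$.

(c) Turn $S$ into $\bar S$ one terminal at a time, and let $S'$ be the current set. If $v\in S'$, then $w(S'\cup A_v)-w(S')\le w(A_v)-w(A_v\cap S')$. If $v\notin S'$, then $w(S'\setminus A_v)-w(S')\le w(A_v)-w(A_v\setminus S')$. In both cases the increase is at most $x_v$, by \eqref{eq:inner}. The total increase is at most $\xi\le\alpha$.
\end{proof}

\section{Core Recursive Step}\label{sec:step}

For distinct $u,v\in W$, define
\[
\gap(u;v)=\min_{u\in S\subseteq W\setminus\{v\}}w(S)-\lambda(u),\qquad c(u,v)=\max\{\gap(u;v),\gap(v;u)\}.
\]
The score $c$ is nonnegative and has sensitivity $1$. Algorithm~\ref{alg:step} uses it to avoid choosing two terminals in one part. A maximum over the empty set is $0$.

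\begin{algorithm}[ht]
\caption{\alg{Step}$(H,s,M)$}\label{alg:step}
$R\gets\emptyset$\;
Start the sparse vector technique with budget $\eps'$, cutoff $k$ and threshold $0.85\,\Gamma M$\;
\For{$v\in W$ in a fixed order, until the cutoff is reached}{
Query $b(v)-\max_{u\in R}c(u,v)$, and add $v$ to $R$ if the query is accepted\;}
\Return $R$ and $\{A_v\}_{v\in R}=\alg{Isolate}(H,s,R,M)$\;
\end{algorithm}

The output defines the \emph{children} of $H$. The graph $H_0$ is $H$ with each $A_v$ contracted to a vertex $y_v$. For $v\in R$, the graph $H_v$ is $H$ with $V(H)\setminus A_v$ contracted to a vertex $z_v$. Given cut trees $\cT_0$ of $H_0$ and $\cT_v$ of $H_v$, we \emph{glue} them by identifying $y_v$ with $z_v$, which becomes a Steiner node. The result is a cut tree of $H$. Each of its edges induces the same cut as it did in its child, with the contracted vertices expanded.

\subsection{Correctness}

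\begin{lemma}\label{lem:conflict}
Let $(H,s)$ be $M$-bounded and let $u\ne v$. If $P_u\ne P_v$, then $c(u,v)=0$. If $P_u=P_v$ and $b(u),b(v)\ge0.8\,\Gamma M$, then $c(u,v)\ge0.3\,\Gamma M$.
\end{lemma}
\begin{proof}
In the first case, $v\notin S_u$ and $u\notin S_v$. In the second, let $I_u$ and $I_v$ attain the minima in $\gap(u;v)$ and $\gap(v;u)$. By Lemma~\ref{lem:parts}(a) we may assume that both lie in $P_u$. By posimodularity, $I_u\setminus I_v$ and $I_v\setminus I_u$ also attain these minima, so we may assume that the two sets are disjoint. One of them, say $I_u$, then has at most $M/2$ vertices. By \eqref{eq:b}, $\gap(u;v)\ge b(u)-\Gamma M/2\ge0.3\,\Gamma M$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $(H,s)$ be $M$-bounded. W.h.p., all noise terms of the sparse vector technique satisfy $|\rho|+|\nu_i|<0.05\,\Gamma M$. In that case:
\begin{enumerate}
\item[(a)] the terminals lie in distinct parts, and $b(v)\ge0.8\,\Gamma M$ for all $v\in R$;
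\item[(b)] every part that has a vertex $v$ with $b(v)\ge0.9\,\Gamma M$ contains a terminal.
\end{enumerate}
\end{lemma}
\begin{proof}
W.h.p.\ the noise is $O(k\log n/\eps')=O(n^{0.6}\log^2n/\eps)$, which is below $0.05\,\Gamma M$ by \eqref{eq:params}. Recall that $b(v)\le\Gamma M$. An accepted vertex therefore has $b(v)\ge0.8\,\Gamma M$ and $c(u,v)\le0.2\,\Gamma M$ for all earlier terminals $u$. Lemma~\ref{lem:conflict} gives (a).

Each terminal has $|P_v|\ge b(v)/\Gamma\ge0.8M$. So $|R|\le1.25n/M<k$, and the cutoff is never reached. If a vertex with $b(v)\ge0.9\,\Gamma M$ is rejected, then $c(u,v)>0$ for some $u\in R$, and so $P_u=P_v$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $(H,s)$ be $M$-bounded. W.h.p., the output of \alg{Step} has these properties.
\begin{enumerate}
\item[(a)] $0.79M\le|A_v|\le1.1M$ for all $v\in R$.
\item[(b)] $b_{H_0,s}(a)\le0.95\,\Gamma M$ for every vertex $a\ne s$ of $H_0$.
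\item[(c)] Gluing $\Delta$-good cut trees of the children gives a $(\Delta+\alpha)$-good cut tree of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:select} and~\ref{lem:iso}.

(a) The upper bound is Lemma~\ref{lem:iso}(b). By Lemma~\ref{lem:parts}(a), $w(A_v\cap P_v)\le w(A_v)\le\lambda(v)+\alpha$. Since $b(v)\ge0.8\,\Gamma M$, inequality \eqref{eq:b} gives
\begin{equation}\label{eq:large}
|A_v\cap P_v|\ge0.8M-\alpha/\Gamma=0.79M .
\end{equation}

(b) Contraction does not decrease connectivities. So $\lambda_{H_0}(y_v,s)\ge\lambda(v)$, and $\lambda_{H_0}(a,s)\ge\lambda(a)$ for uncontracted $a$. In each of three cases we exhibit a suitable cut of $H_0$ that contains $a$ and avoids $s$.
\begin{itemize}
\item If $a=y_v$, the cut $\{y_v\}$ gives $b_{H_0,s}(a)\le\alpha+\Gamma$.
\item Suppose that $a$ is uncontracted and $P_a$ has no terminal. Then $b(a)<0.9\,\Gamma M$. Let $S$ attain the minimum in the definition of $b(a)$. By Lemma~\ref{lem:parts}(a) we may take $S\subseteq P_a$. Then $a\in\bar S\subseteq S$, and Lemma~\ref{lem:iso}(c) gives $b_{H_0,s}(a)\le0.9\,\Gamma M+\alpha$.
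\item Suppose that $a$ is uncontracted and $P_a$ has a terminal $v$. Take $S=S_a\subseteq P_v$. Then $a\in\bar S\subseteq P_v\cup A_v$ and $w(\bar S)\le\lambda(a)+\alpha$. In $H_0$, the set $\bar S$ has at most $|P_v\setminus A_v|+1\le0.21M+1$ vertices, by \eqref{eq:large}. So $b_{H_0,s}(a)\le\alpha+\Gamma(0.21M+1)$.
\end{itemize}
All three bounds are at most $0.95\,\Gamma M$.

(c) Fix $p\ne q$ and a Min-$p$-$q$-Cut $S\subseteq W$, say with $p\in S$. It suffices to find, in some child, a cut of value at most $w(S)+\alpha$ that separates the images of $p$ and $q$. That child's tree then has an edge of value at most $w(S)+\alpha+\Delta$ separating the images, and this edge separates $p$ from $q$ after gluing.
\begin{itemize}
\item If $p\in A_v$ for some $v$, use $S\cap A_v$ in $H_v$. Its value is at most $w(S)+w(A_v)-w(S\cup A_v)\le w(S)+\alpha$, because $w(S\cup A_v)\ge\lambda(v)$.
\item If $p$ is in none of these sets, and $q\in A_v$ for some terminal $v\in S$, use $\{y_v\}$ in $H_0$. Its value is $w(A_v)\le\lambda(v)+\alpha\le w(S)+\alpha$.
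\item Otherwise $p\in\bar S$ and $q\notin\bar S$. Use $\bar S$ in $H_0$, and apply Lemma~\ref{lem:iso}(c).\qedhere
\end{itemize}
\end{proof}

\subsection{Privacy}

\begin{lemma}\label{lem:steppriv}
\alg{Step} is $(\eps'+2(r+1)/\sigma)$-DP on all instances, whether $M$-bounded or not.
\end{lemma}
\begin{proof}
Each query has sensitivity at most $2$, and the cutoff ensures $|R|\le k$. Compose Fact~\ref{fact:svt} with Lemma~\ref{lem:iso}.
\end{proof}

\section{Choosing a Root and the Base Case}\label{sec:root}

\subsection{Choosing a Root}

A centroid of an exact GH-tree is a root with $\max_vb_s(v)\le\Gamma h/2$. One could approximate it privately by scoring every vertex, but that takes $h$ GH-tree computations. We use only $O(\log^2n)$ of them.

For a threshold $\theta$, write $v\succ_\theta s$ if $v\neq s$ and $b_s(v)>\theta$. Let $B_\theta(s)=\{v:v\succ_\theta s\}$.

\begin{lemma}\label{lem:order}
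If $\theta\ge\Gamma h/2$, then $\succ_\theta$ is a strict partial order on $V(H)$.
\end{lemma}
\begin{proof}
If $u\succ_\theta v$, then by \eqref{eq:b} every Min-$u$-$v$-Cut has more than $h/2$ vertices on the side of $u$. So the relation is asymmetric.

Let $u\succ_\theta v\succ_\theta z$. We claim that $\lambda(u,z)\le\min\{\lambda(u,v),\lambda(v,z)\}$. Suppose first that $\lambda(u,v)\le\lambda(v,z)$, and let $S\ni u$ be a Min-$u$-$v$-Cut. If $z\in S$, then $S$ is also a Min-$v$-$z$-Cut, and the side of $v$ is the smaller one. This is impossible, so $S$ separates $u$ from $z$. Suppose instead that $\lambda(v,z)\le\lambda(u,v)$, and let $S\ni v$ be a Min-$v$-$z$-Cut. If $u\notin S$, then $S$ is also a Min-$u$-$v$-Cut, and the side of $u$ is the smaller one. Again this is impossible, so $S$ separates $u$ from $z$. The claim follows.

Now let $S$ contain $u$ but not $z$. If $v\notin S$, then $w(S)+\Gamma|S|>\lambda(u,v)+\theta$. If $v\in S$, then $w(S)+\Gamma|S|>\lambda(v,z)+\theta$. By the claim, $b_z(u)>\theta$.
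\end{proof}

Let $L=\lfloor\log_{3/2}h\rfloor+1$ and $\ell=\lceil100\ln n\rceil$. Algorithm~\ref{alg:root} runs report noisy max $L(\ell+1)$ times, each with budget $\eps'/(L(\ell+1))$. Choose $\eta=O(\log^4n/\eps)$ so that w.h.p.\ every run has error less than $\eta$. Put $\theta_i=\Gamma h/2+2i\eta$ and $N_i=(2/3)^ih$.

\begin{algorithm}[ht]
\caption{\alg{FindRoot}$(H,M)$}\label{alg:root}
$s_0\gets$ a fixed vertex of $H$\;
\For{$i=0,\dots,L-1$}{
Run report noisy max $\ell$ times over $v\ne s_i$, with score $\min\{b_{s_i}(v),\theta_i+\eta\}$\;
$Z\gets$ the reported vertices together with $s_i$\;
For $z\in Z$, let $Q(z)$ be the $(\lfloor N_{i+1}\rfloor+1)$-th largest of the values $b_z(v)$, or $0$ if there are fewer values\;
$s_{i+1}\gets$ the result of report noisy max over $Z$ with score $-Q(z)$\;}
\Return $s_L$\;
\end{algorithm}

\begin{lemma}\label{lem:root}
\alg{FindRoot} is $\eps'$-DP. W.h.p.\ it returns a vertex $s$ with $b_s(v)\le\Gamma h/2+O(\log^5n/\eps)$ for all $v\ne s$.
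\end{lemma}
\begin{proof}
All scores have sensitivity $1$, so privacy follows by composition. We show by induction that $|B_{\theta_i}(s_i)|\le N_i$. This is trivial for $i=0$, and for $i=L$ it proves the lemma because $N_L<1$.

For $\theta\ge0$, we have $Q(z)\le\theta$ exactly when $|B_\theta(z)|\le N_{i+1}$. So it suffices to show that some $z\in Z$ has $Q(z)\le\theta_i+\eta$. Let $C=B_{\theta_i+\eta}(s_i)\subseteq B_{\theta_i}(s_i)$. If $|C|\le N_{i+1}$, take $z=s_i$.

Otherwise $|C|>2N_i/3$. Order $C$ by a linear extension of $\succ_{\theta_i}$, and let $C'$ consist of its top $\lceil|C|/2\rceil$ elements. Let $z\in C'$. By transitivity, $B_{\theta_i}(z)\subseteq B_{\theta_i}(s_i)$. Moreover, $B_{\theta_i}(z)$ misses $z$ and everything placed below $z$. Hence $|B_{\theta_i}(z)|\le N_i-|C|/2<N_{i+1}$, so $Q(z)\le\theta_i$.

It remains to show that $Z$ meets $C'$. Each of the $\ell$ runs reports an element of $B_{\theta_i}(s_i)$ with probability at least $1/2$. The elements of $C$ have the largest possible score, so each is at least as likely to be reported as any other vertex. Each therefore has probability at least $1/(2N_i)$. A run hits $C'$ with probability at least $|C|/(4N_i)>1/6$, and all runs miss with probability at most $(5/6)^\ell\le n^{-18}$.
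\end{proof}

\subsection{The Base Case}

The value of a small cut is determined by a few degrees and a few edge weights:
\begin{equation}\label{eq:deg}
w(S)=\sum_{u\in S}w(\{u\})-2\sum_{\{u,v\}\subseteq S}w(uv).
\end{equation}
We threshold noisy edge weights, as in \cite{CPST12,LUZ24b}, and then restore the degrees using edges to the root. Let $\tau=100\ln(2n)/\eps$. Draw independent $Z_{uv}\sim\Lap(1/\eps)$ for the pairs in $W$, and $Z_u\sim\Lap(2/\eps)$ for $u\in W$. Define $\hat H$ by
\[
\hat w(uv)=\big(w(uv)+Z_{uv}-\tau\big)_+,\qquad
\hat w(us)=\Big(w(\{u\})+Z_u+\tau-\sum_{v\in W\setminus\{u\}}\hat w(uv)\Big)_+ .
\]
The procedure \alg{SmallCuts}$(H,s)$ returns an exact GH-tree of $\hat H$, without its weights.

\begin{lemma}\label{lem:base}
\alg{SmallCuts} is $2\eps$-DP. For all $n\ge2$ and $M\geq 1$, if $(H,s)$ is $M$-bounded, then the output is $2\tau M^2$-good for $H$ with probability at least $1-(2n)^{-23}$.
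\end{lemma}
\begin{proof}
The vectors of pair weights and of degrees have $\ell_1$-sensitivities $1$ and $2$. This gives privacy. With the stated probability, all noise terms are at most $\tau/2$ in absolute value. Then $w(uv)-2\tau\le\hat w(uv)\le w(uv)$ for $u,v\in W$. Consequently the truncation in $\hat w(us)$ is inactive, and $w(\{u\})\le\hat w(\{u\})\le w(\{u\})+2\tau$. By \eqref{eq:deg},
\[
w(S)\le\hat w(S)\le w(S)+2\tau|S|^2\qquad\text{for all }S\subseteq W.
\]
Now apply Lemma~\ref{lem:parts}(c) and Fact~\ref{fact:transfer}(a).
\end{proof}

\section{Final Algorithm}

Let $M_t=0.95^tn$, and let $t^*=O(\log n)$ be the first $t$ with $M_t\le n^{2/5}$. For $n\le n_0$, set $t^*=0$ instead. A call to Algorithm~\ref{alg:rec} at depth $t$ uses the parameters of scale $M_t$, including the star weight $\Gamma$. We mark them with a subscript $t$ when needed. Algorithm~\ref{alg:final} turns the resulting cut tree into a weighted tree on $V$ and tests it. In Algorithm~\ref{alg:final}, $C_0$ is a large absolute constant and
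\[
\err(T)=\max_{uv\in E(T)}\max\big\{w(S_{uv})-\lambda_G(u,v),\ |w_T(uv)-w(S_{uv})|\big\}.
\]

\begin{algorithm}[ht]
\caption{\alg{CutTree}$(H,s,t)$}\label{alg:rec}
\lIf{$H$ has two vertices}{\Return the edge joining them}
\lIf{$t=t^*$}{\Return \alg{SmallCuts}$(H,s)$}
$(R,\{A_v\})\gets\alg{Step}(H,s,M_t)$, and form the children $H_0$ and $H_v$ for $v\in R$\;
Draw $Y'\in\mathbb R^W$ with independent $\Lap(\sigma)$ coordinates\;
\For{$v\in R$}{
$\tilde H_v\gets H_v$ with the weight of $uz_v$ replaced by $(w_{H_v}(uz_v)+Y'_u)_+$ for each $u\in A_v$\;
$s_v\gets\alg{FindRoot}(\tilde H_v,M_t)$\;
$\cT_v\gets\alg{CutTree}(\tilde H_v+\Star(s_v),s_v,t+1)$\;}
$\cT_0\gets\alg{CutTree}(H_0+\Star(s),s,t+1)$\;
\Return the tree obtained by gluing $\cT_0$ and the $\cT_v$\;
\end{algorithm}

\begin{algorithm}[ht]
\caption{\alg{PrivateGHTree}$(G,\eps)$}\label{alg:final}
\Repeat{$\err(T)+\Lap(1/\eps)\le C_0n/\eps$}{
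$T\gets\alg{CutTree}(G,s,0)$ for a fixed vertex $s$\;
Release the values $w(S_e)$, $e\in E(T)$, by Fact~\ref{fact:knorm}, and use their positive parts as weights $w_T(e)$\;
While $T$ has a Steiner node, merge it into a neighbor along a heaviest incident edge\;}
\Return $T$\;
\end{algorithm}

\subsection{Correctness}

We first bound the size of the recursion. A child $H_v$ has $|A_v|+1$ vertices, and $H_0$ has $h-\sum_v(|A_v|-1)$. So the quantity $h-2$ is divided exactly among the children. At each depth, the calls with $h\ge3$ therefore number at most $n$ and have at most $3n$ vertices in total. In particular, there are always $O(n\log n)$ calls.

\begin{lemma}\label{lem:correct}
With probability at least $1-n^{-10}$, every call at depth $t$ receives an $M_t$-bounded instance, and \alg{CutTree}$(G,s,0)$ returns an $O(n/\eps)$-good cut tree with $O(n^{3/5}\log n)$ Steiner nodes.
\end{lemma}
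\begin{proof}
For $n\le n_0$ this is Lemma~\ref{lem:base} with $M=n$. Otherwise, take a union bound over all calls. We may assume that the high-probability events in Lemmas~\ref{lem:step}, \ref{lem:root} and~\ref{lem:base} occur whenever their hypotheses hold, and that every $Y'$ is tame. We call this the \emph{good event}.

\textbf{Boundedness.} The input is trivially $n$-bounded. Consider an $M$-bounded call at depth $t<t^*$, where $M=M_t$. By Lemma~\ref{lem:step}(b), all values $b_{H_0,s}$ are at most $0.95\,\Gamma M$. The graph $\tilde H_v$ has at most $1.1M+1$ vertices. By Lemma~\ref{lem:root} and \eqref{eq:params}, all values $b_{\tilde H_v,s_v}$ are at most
\[
\Gamma(1.1M+1)/2+O(\log^5n/\eps)\le0.95\,\Gamma M .
\]
By Lemma~\ref{lem:star}, all recursive calls are $M_{t+1}$-bounded.

\textbf{Error.} Suppose that the recursive calls return $\Delta_{t+1}$-good trees. By Lemma~\ref{lem:star} and Fact~\ref{fact:transfer}(a), removing the stars costs at most $0.95\,\Gamma M$. Cut values in $\tilde H_v$ and $H_v$ differ by at most $|Y'|(A_v)\le1.1\gamma M+\xi\le\alpha$, so removing this noise costs at most $2\alpha$. Gluing costs $\alpha$, by Lemma~\ref{lem:step}(c). We may therefore take $\Delta_t=\Delta_{t+1}+\Gamma_tM_t$.

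By Lemma~\ref{lem:base}, we may take $\Delta_{t^*}=2\tau n^{4/5}$. Also $r_t=O(t+1)$ and $\gamma_t=O((t+1)\sigma_t)$, while $\sigma_tM_t=0.95^{t/2}n/\eps$. Hence
\[
\Delta_0=O\!\left(\frac{n^{4/5}\log n}{\eps}\right)+O\!\left(\frac n\eps\right)\sum_{t\ge0}(t+1)^2\,0.95^{t/2}=O\!\left(\frac n\eps\right).
\]

\textbf{Steiner nodes.} Each set $A_v$ creates one Steiner node and has at least $0.79n^{2/5}$ vertices. So there are $O(n^{3/5})$ such sets at each depth.
\end{proof}

\begin{lemma}\label{lem:final}
Each iteration of Algorithm~\ref{alg:final} is accepted with probability at least $1/4$. For every $\beta \in (0,1)$, the output is an $O((n+\log(1/\beta))/\eps)$-approximate GH-tree with probability at least $1-\beta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:correct}, Fact~\ref{fact:knorm} and Markov's inequality, the following holds in an iteration with probability at least $1/2$. The cut tree is $\Delta$-good, and all its weights are accurate to within $\zeta$, where $\Delta,\zeta=O(n/\eps)$.

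Merging a Steiner node does not change the cut induced by any surviving edge. Nor does it change the lightest weight on the path between two vertices of $G$. Indeed, if the contracted edge is on that path, then the Steiner node is interior to the path, and its other path edge is no heavier. So each edge $uv$ of the final tree has $w_T(uv)\le\lambda_G(u,v)+\Delta+\zeta$. It follows that $\err(T)\le\Delta+2\zeta\le C_0n/\eps$. The Laplace variable is nonpositive with probability $1/2$, which proves the first claim.

A tree with $\err(T)>C_0n/\eps+y$, for $y\geq 0$, is accepted with probability at most $e^{-\eps y}/2$. So the output has $\err(T)\le(C_0n+\ln(2/\beta))/\eps$ with probability at least $1-\beta$.

Finally, let $\Lambda=\err(T)$, and let $e$ be a lightest edge on the $p$-$q$ path. Some edge $uv$ on this path has its endpoints on opposite sides of a Min-$p$-$q$-Cut, so $\lambda_G(u,v)\le\lambda_G(p,q)$. Therefore
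\[
\lambda_G(p,q)-\Lambda\le w(S_e)-\Lambda\le w_T(e)\le w_T(uv)\le\lambda_G(p,q)+2\Lambda .
\]
Thus $T$ is $3\Lambda$-approximate.
\end{proof}

\subsection{Privacy}

The next proof is the bounded-overlap argument of \cite{ACD25}, with a budget that depends on the depth. It does not assume the good event.

\begin{lemma}\label{lem:priv}
Algorithm~\ref{alg:final} is $O(\eps)$-DP.
\end{lemma}
\begin{proof}
We show by backward induction that \alg{CutTree} at depth $t$ is $\eps_t$-DP, where
\[
\eps_{t^*}=2\eps,\qquad \eps_t=\eps_{t+1}+2\eps'+2(r_t+2)/\sigma_t .
\]
The base case is Lemma~\ref{lem:base}. Let $H,H'$ be neighbors differing on $ab$. Releasing $R$ and the sets $A_v$ costs $\eps'+2(r_t+1)/\sigma_t$, by Lemma~\ref{lem:steppriv}. Given these sets, the vector of all weights $w_{H_v}(uz_v)$, over $v\in R$ and $u\in A_v$, has $\ell_1$-sensitivity $2$. Releasing its noisy version costs $2/\sigma_t$.

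Fix the released data, and compare the graphs $H_0$ and $\tilde H_v$ in the two executions. If $a$ and $b$ lie in the same set $A_v$, then only $\tilde H_v$ can differ. Otherwise only $H_0$ can differ. In either case, the two versions of that graph are neighbors. The children are processed with independent randomness. So the remaining cost is that of one child: at most $\eps'$ for its root and $\eps_{t+1}$ for its recursive call. This completes the induction, and
\[
\eps_0\le2\eps+\frac{2t^*\eps}{\lg n}+O(\eps)\sum_{t\ge0}(t+1)\,0.95^{t/2}=O(\eps).
\]

For a fixed weighted tree $T$, the score $\err(T)$ has sensitivity $1$. So one iteration of Algorithm~\ref{alg:final}, including its acceptance bit, is $(\eps_0+2\eps)$-DP. The output lies in an event $O$ with probability $\Pr[T\in O,\text{ accept}]/\Pr[\text{accept}]$. As in \cite{LT19}, the numerator and the denominator each change by a factor of at most $e^{\eps_0+2\eps}$ between neighbors. The algorithm is therefore $2(\eps_0+2\eps)$-DP.
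\end{proof}

\subsection{Runtime}

Every score in the algorithm can be computed with polynomially many maximum flows. Each minimization in \alg{Isolate} is a single maximum flow: linear terms become edges to the source or the sink, and the residual graph gives the minimal minimizer. With an $O(h^3)$-time flow algorithm, one iteration of Algorithm~\ref{alg:final} takes $\tilde O(n^5)$ time. The expected number of iterations is at most $4$.

For the faster bound we use the following result. Determinism matters here, since a subroutine that errs with small probability could violate pure DP.

\begin{theorem}[\cite{BCK23,AKL25}]\label{thm:fast}
In a graph with $n$ vertices, $m$ edges and polynomially bounded integer weights, a maximum flow and an exact GH-tree can each be computed deterministically in time $(m+n)^{1+o(1)}$.
\end{theorem}

\begin{lemma}\label{lem:time}
For polynomially bounded integer weights and $n^{-O(1)}\le\eps\le n^{O(1)}$, Algorithm~\ref{alg:final} can be implemented in expected time $(m+n)^{1+o(1)}$.
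\end{lemma}
\begin{proof}
\textbf{Rounding.} Let $g=1/\lceil\eps n\rceil$. Round $\gamma$ and $\tau$ up to multiples of $g$. Round down to a multiple of $g$ each Laplace variable that enters an edge weight or a cut objective. All weights then stay on this grid. For the Laplace mechanism, the rounding is post-processing. In Lemma~\ref{lem:shift}, it commutes with shifts by $1$. So privacy is unaffected. Accuracy is also unaffected: the slack in Lemma~\ref{lem:tame} covers $ng\le\sigma M$, and the slack in Lemma~\ref{lem:base} covers $g\le\tau/2$.

\textbf{The bad event.} Everything below produces exactly the output distribution of the rounded algorithm. Whenever a condition needed for a shortcut fails, we detect this and use the slow implementation. This happens only outside the good event, so it contributes $n^{-10}\cdot\tilde O(n^5)$ to the expected time. Assume the good event from now on. All weights are then integers of size $n^{O(1)}$ after scaling by $1/g$.

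\textbf{Instance sizes.} Each edge of an instance passes to one child, and the noise and stars add $O(h)$ further edges. So each depth has $O(m+n\log n)$ edges in total. There are $O(n^{3/5}\log^2n)$ calls, because each depth has at most one more call than there are Steiner nodes. For instances with fewer than $n^{1/20}$ vertices, the slow implementation takes $o(n)$ time in total. For all other instances, Theorem~\ref{thm:fast} applies.

\textbf{Scores and parts.} For a fixed root $s$, the GH-trees of $H$ and $H+\Star(s)$ give all values $b_s(v)$. So \alg{FindRoot} needs $O(\log^2n)$ GH-trees. To find the parts, multiply the integer weights by $n$ and add a unit-weight star at $s$. In this graph, $S_v$ is the unique Min-$v$-$s$-Cut. The parts are thus the subtrees below $s$ in its GH-tree.

\textbf{Selecting terminals.} In \alg{Step}, draw all the noise of the sparse vector technique in advance. Check that all parts have size at most $M$ and that the noise obeys the bound in Lemma~\ref{lem:select}. By Lemma~\ref{lem:conflict}, the decisions can then be made without computing $c$. A vertex $v$ is rejected if $b(v)<0.8\,\Gamma M$ or if $P_v$ already has a terminal. Otherwise its query equals $b(v)$. After this, \alg{Isolate} needs $r+1$ maximum flows.

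\textbf{The base case.} A non-edge of $H$ inside $W$ matters in \alg{SmallCuts} only if $Z_{uv}>\tau$, which has probability below $n^{-100}$. We list such pairs by skipping ahead with geometric variables, and draw noise only for them and for the edges of $H$.

\textbf{The final tree.} All values $w(S_e)$ are computed in near-linear time by lowest common ancestors and subtree sums. To remove the Steiner nodes, scan the edges by decreasing weight and contract each edge that still has a Steiner endpoint. One exact GH-tree of $G$ then gives $\err(T)$.

Summing over the $O(\log n)$ depths and the expected $O(1)$ iterations proves the lemma.
\end{proof}

Lemmas~\ref{lem:final}, \ref{lem:priv} and~\ref{lem:time}, with $\eps$ divided by a constant, prove Theorem~\ref{thm:main}.

\section{A Matching Lower Bound}\label{sec:lower}

For completeness we record the lower bound, using the construction of \cite{DMN23} with scaled weights.

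\begin{proposition}
There is a constant $c_0>0$ such that the following holds for all $n\ge3$ and $\eps\le1$. Let $\mathcal A$ be an $(\eps,\delta)$-DP algorithm that outputs an $s$-$t$ cut for a fixed pair $s,t$.
\begin{enumerate}
\item[(a)] If $\delta\le c_0\eps$, then on some graph $\mathcal A$ has error at least $c_0n/\eps$ with probability at least $c_0$.
\item[(b)] If $\delta=0$ and $\beta\le c_0$, then on some graph $\mathcal A$ has error at least $c_0\ln(1/\beta)/\eps$ with probability more than $\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Join each of the other $n-2$ vertices to exactly one of $s$ and $t$, by an edge of integer weight $D$. Then $\lambda(s,t)=0$, and the error is $D$ times the number of misplaced vertices. Consider two such graphs that differ in the choice for one vertex, and let $p,p'$ be the probabilities of misplacing that vertex. The graphs are $2D$ neighboring steps apart, so group privacy gives
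\[
1-p\le e^{2D\eps}(p'+2D\delta).
\]

For (a), take $D=\lceil1/\eps\rceil\le2/\eps$. For small $c_0$ we get $p+p'\ge e^{-4}/2$. So if the choices are uniformly random, the expected fraction of misplaced vertices is at least $e^{-4}/4$. This fraction is at most $1$, so on some graph it is at least $e^{-4}/8$ with probability at least $e^{-4}/8$.

For (b), take $D=\lfloor\ln(1/(4\beta))/(2\eps)\rfloor$. If $p,p'\le\beta$, then $1-\beta\le1/4$, which is false.
\end{proof}

\section{Discussion on Open Problems}

Theorem~\ref{thm:main} determines the worst-case error of pure-DP GH-trees up to a constant factor for $\eps\le1$. We have not optimized this constant, and it is large. A practical algorithm with the same guarantee would be valuable.

The lower bound uses a minimum cut with $\Omega(n)$ vertices on each side. It is natural to ask for one private tree in which the error for each pair improves when that pair has a minimum cut with a small side. Finally, our result does not address the gap between $\tilde O(\sqrt n)$ and $\Omega(\log^{3/2}n)$ for releasing only the cut values under approximate DP \cite{ACD26}.

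\end{document}
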